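# Ground State Instabilities and Entanglement in the Spin-Boson Model with Any Number of Spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground state of $N$ identical spins coupled to one boson mode in the rotating-wave approximation passes through every excitation sector, in order and exactly once, as the coupling grows. This holds for every $N$ and every detuning. It also holds for arbitrary unequal couplings if the mode frequency is at most twice the spin frequency. With a second mode, or with unequal couplings at large detuning, no sector is skipped, but the ground state can return to sectors it has already left. We also determine when the pair concurrence vanishes across infinitely many transitions. Apart from two borderline detunings, this happens exactly for two spins with $\omega>2\omega_0$ and three spins with $\omega>6\omega_0$. For $N\ge26$ the concurrence never vanishes after the first transition.

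---

A finite system with a conserved excitation number can change its ground state abruptly, through a crossing of levels from different sectors. Such ground state instabilities (GSI) occur in the Tavis–Cummings model [1], where Bužek, Orszag and Roško [2] found an infinite sequence of them at resonance, accompanied by jumps of the concurrence. For one spin the sequence follows from the explicit spectrum [3]. Liu and Chen [4] treated two spins at arbitrary detuning, using the closed-form roots of a cubic. They also gave numerical examples of the sequence with two modes, and of transitions across which the concurrence of two or three spins stays zero.

For general $N$, Vesperini, Cini and Franzosi [5] state that each pair of consecutive sector energies crosses at a unique coupling. They support this by numerical diagonalization and a large-photon-number approximation. We know of no proof. Recently Jiang [6] and Wei [7] used Lorentzian and stable polynomials to show that the sector ground energies of spin-1/2 XY and XXZ models on weighted graphs are convex, in the non-strict sense, in the excitation number. Convexity orders the sectors at a fixed coupling. It does not control how often two of them cross as the coupling varies, and our examples show that they can cross many times.

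Our main result is a proof of the full sequence for all $N$ and all detunings. As in [4], we treat the Hamiltonian as a spin-boson model, with no $A^2$ term. Section I introduces the model and Section II states the main theorem. Section III concerns entanglement, and Section IV extra modes and unequal couplings. The longer proofs are in the appendices.

## I. The Single-Mode Model and Its Sectors

Let $\hat k=\sum_i\sigma_i^+\sigma_i^-$ count the raised spins and let $\hat n=a^\dagger a$. The Hamiltonian is

$$
H=\omega_0\hat k+\omega\hat n-\kappa T,\qquad T=a^\dagger B+B^\dagger a,\qquad B=\sum_{i=1}^N g_i\sigma_i^-, \tag{1}
$$

with $\omega,\omega_0,\kappa,g_i>0$. Phases of the couplings can be absorbed into the spins. The detuning is $r=\omega/\omega_0-1>-1$. We call the spins *identical* if all $g_i=1$, so that $B=J_-$.

The model is a special case of

$$
H=\sum_i\epsilon_i\sigma_i^+\sigma_i^-+\sum_\alpha\epsilon_\alpha a_\alpha^\dagger a_\alpha-\kappa\sum_{i,\alpha}g_{i\alpha}(a_\alpha^\dagger\sigma_i^-+\sigma_i^+a_\alpha). \tag{2}
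$$

Here there are finitely many spins and modes, at least one of each, and all frequencies are positive. We assume that $g_{i\alpha}\ge0$ and that the nonzero couplings form a connected graph.

The total excitation number $M=0,1,2,\ldots$ is conserved. Each sector is finite dimensional and its configurations are connected by the coupling. By the Perron–Frobenius theorem, its lowest level $E_M$ is simple and analytic in the parameters, and the normalized eigenvector $\psi_M$ has positive components. Write

$$\mu_M=E_{M+1}-E_M .$$

**Lemma 1.** *In model (2), $\mu_{M+1}>\mu_M$ for all $M\ge0$ and $\kappa>0$. Each $\mu_M$ is positive for small $\kappa$ and negative for large $\kappa$. At fixed $\kappa$, $E_M\to\infty$ as $M\to\infty$.*

The first assertion is an analogue of the convexity results of [6,7]. We need it in strict form and with boson modes, so Appendix A gives an independent proof. It implies that $\psi_M$ is a ground state exactly when $\mu_{M-1}\le0\le\mu_M$, the first condition being absent for $M=0$. In particular, every zero of $\mu_M$ is a ground state degeneracy.

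For model (1), put

$$\delta=(\omega-\omega_0)/\kappa,\qquad \mathcal L=\delta\hat k+T .$$

Let $\lambda_M(\delta)$ be the largest eigenvalue of $\mathcal L$ in sector $M$, and let $\nu_M=\lambda_{M+1}-\lambda_M$. Then

$$E_M=\omega M-\kappa\lambda_M,\qquad \mu_M=\omega-\kappa\nu_M . \tag{3}$$

For identical spins, uniqueness forces $\psi_M$ to be permutation symmetric, so it has total spin $j=N/2$. Let $u_k>0$ be its amplitude on the Dicke state with $k$ raised spins and $M-k$ bosons, where $0\le k\le K=\min(M,N)$. These amplitudes obey

$$
(\lambda_M-\delta k)u_k=t_ku_{k+1}+t_{k-1}u_{k-1},\qquad t_k=\sqrt{(k+1)(N-k)(M-k)}, \tag{4}
$$

with $t_{-1}=t_K=0$.

## II. Sequential Ground State Instabilities for Any $N$

**Theorem 1.** *Consider model (1) with any $N\ge1$, and assume one of the following:*

*(a) the spins are identical and $r>-1$ is arbitrary;*

*(b) the couplings $g_i$ are arbitrary and $-1<r\le1$.*

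*Then each $\mu_M$ has exactly one zero $\kappa_M$, its slope there is negative, and*

$$0<\kappa_0<\kappa_1<\kappa_2<\cdots\to\infty .$$

*With $\kappa_{-1}=0$, the unique ground state for $\kappa_{M-1}<\kappa<\kappa_M$ is $\psi_M$. At $\kappa_M$ the ground state is exactly doubly degenerate.*

*In case (a), $\kappa_M$ is strictly increasing in $\omega$, and*

$$
-\kappa\,\partial_\kappa\mu_M\Big|_{\kappa_M}\ \ge\ \frac{2\omega\min(\omega,\omega_0)}{\omega+\omega_0}. \tag{5}
$$

The left side of (5) is $\kappa_M$ times the drop in slope of the ground energy at the transition. The bound is independent of $N$ and $M$, and it is an equality at resonance. The monotonicity in $\omega$ extends the comparison with resonance made in [4].

The two-spin argument of [4] rests on $\mu_M$ being decreasing in $\kappa$. This fails for $N\ge3$. For identical spins with $\omega>\omega_0$ and $M<N$, second-order perturbation theory gives

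$$\mu_M=\omega_0-\kappa^2\frac{N-2M}{\omega-\omega_0}+O(\kappa^4),$$

which initially increases when $M>N/2$.

We instead control the slope of $\mu_M$ only at its zeros. For identical spins the main tool is the exact equation

$$\nu_M(\nu_M-\delta)=N-2\bar k_M(\delta), \tag{6}$$

where $\bar k_M$ is the mean of $k$ under the positive weights $\sqrt{M+1-k}\;u_k^{(M)}u_k^{(M+1)}$. The right side of (6) is nonincreasing in $\delta$, and this replaces the explicit spectrum. The proof is in Appendix B.

## III. GSI and Entanglement

In this section the spins are identical and $N\ge2$. We call $[\kappa_{M-1},\kappa_M]$ the $M$th *plateau*, and write $C$ for the concurrence [8] of two spins in $\psi_M$.

Tracing out the mode leaves a mixture of Dicke states with weights $p_k=u_k^2$. Let $m$ and $v$ be the mean and variance of $k$, and put $y=\langle k(N-k)\rangle=m(N-m)-v$. The standard formula for symmetric states [9] gives

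$$
C=\frac{2}{N(N-1)}\max\Big\{0,\ y-\sqrt{[(N-1)m-y]\,[(N-1)(N-m)-y]}\Big\}.
$$

The square of $y$ minus the radicand equals $(N-1)[m(N-m)-Nv]$. Hence

$$C>0\iff v<m(N-m)/N . \tag{7}$$

Pairs are thus entangled exactly when $k$ fluctuates less than a binomial variable with the same mean.

**Theorem 2.** *(a) If $r\le0$, or if $N\ge26$ and $r$ is arbitrary, then $C>0$ on every plateau with $M\ge1$.*

*(b) Fix $N$ and $r$, and set $\Theta=(4-N)r-3N+4$. If $\Theta<0$, then $C>0$ on all sufficiently high plateaus. If $\Theta>0$, then $C=0$ on all sufficiently high plateaus.*

Here $\Theta=2(r-1)$ for $N=2$, $\Theta=r-5$ for $N=3$, and $\Theta<0$ for all $N\ge4$ and $r>-1$.

The transitions with zero concurrence found numerically in [4] therefore occur infinitely often for $N=2$, $r>1$ and for $N=3$, $r>5$. At any fixed detuning there are at most finitely many of them for $N\ge4$, and there are none for $N\ge26$. The two sizes examined in [4] are the exceptional ones. Theorem 2 is proved in Appendix C.

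## IV. GSI with Extra Modes or Unequal Couplings

Part of Theorem 1 survives in general, but uniqueness of the crossings does not.

**Theorem 3.** *(a) In model (2) the ground state is at most doubly degenerate, and its excitation number changes only in unit steps. Each $\psi_M$ is the unique ground state on some interval of $\kappa$, and the sectors are first reached in increasing order.*

*(b) Fix $N\ge1$ and $M\ge1$, and consider the two-mode model*

$$
H=\hat k+a^\dagger a+\eta^{3/2}b^\dagger b-\kappa\big[(a+\eta b)^\dagger J_-+J_+(a+\eta b)\big]. \tag{8}
$$

*For all sufficiently small $\eta>0$, $\mu_M$ changes sign at least $2M+1$ times as $\kappa$ increases.*

*(c) In model (1), take $N=4$, $\omega=1$, $\omega_0=\eta^{3/2}$ and $(g_i)=(1,\eta,\eta,\eta)$. For all sufficiently small $\eta>0$, $\mu_2$ changes sign at least three times.*

Equation (8) is the 1+1 mode model of [4], with one resonant and one detuned mode. The monotone sequence seen in the examples of [4] is therefore not a general property of that model. Part (c) shows that some restriction on the detuning is necessary in Theorem 1(b).

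The mechanism is the same in both examples. A weakly coupled, low-frequency subsystem becomes populated near each crossing of the strongly coupled part, and empties again on the next plateau.

**Proof of (a).** By Lemma 1, at most one $\mu_M$ vanishes at a given coupling. Each $\mu_M$ is analytic, positive for small $\kappa$ and negative for large $\kappa$, so it has finitely many zeros. Its first zero precedes that of $\mu_{M+1}$, since $\mu_{M+1}>\mu_M$. Just below its first zero, $\mu_{M-1}<0<\mu_M$. ∎

**Proof of (b).** Let $\kappa_l$ and $\phi_l$ be the critical couplings and sector ground vectors of the model without $b$. We apply finite-dimensional perturbation theory at fixed $\kappa$ in the sectors $M'=M,M+1$. At $\eta=0$, quanta of $b$ cost no energy.

First choose $\kappa\in(\kappa_{l-1},\kappa_l)$ with $0\le l\le M$. The unperturbed lowest state is $\phi_l\otimes|M'-l\rangle$. It is nondegenerate, and the coupling to $b$ has zero expectation in it. Thus

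$$\mu_M=\eta^{3/2}+O(\eta^2)>0 .$$

Next choose $\kappa=\kappa_l$ with $0\le l<M$. The unperturbed lowest level is spanned by $\phi_l\otimes|M'-l\rangle$ and $\phi_{l+1}\otimes|M'-l-1\rangle$. With $\gamma_l=\langle\phi_l|J_-|\phi_{l+1}\rangle>0$, its first-order splitting gives

$$
\mu_M=-\eta\kappa_l\gamma_l\big(\sqrt{M+1-l}-\sqrt{M-l}\big)+O(\eta^{3/2})<0 .
$$

For small $\eta$ we have found $2M+1$ couplings at which the signs alternate, beginning and ending with a positive sign. Lemma 1 supplies one further sign change at large $\kappa$. ∎

**Proof of (c).** At $\eta=0$ the three weak spins decouple and cost no energy. The first spin and the mode have lowest sector energies $e_0=0$ and

$$e_l=l-\tfrac12-\tfrac12\sqrt{1+4\kappa^2l}\qquad(l\ge1),$$

with positive eigenvectors $\phi_l$.

At $\kappa^2=6$ we have $e_1=e_2=-2<e_0,e_3$. In sector $1+s$, for $s=1,2$, the perturbation couples $\phi_1$ with $s$ weak spins raised to $\phi_2$ with $s-1$ raised. The largest singular value of the corresponding three-spin raising operator is $\sqrt{s(4-s)}$. Hence

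$$\mu_2=-\eta\kappa\langle\phi_1|a|\phi_2\rangle(2-\sqrt3)+O(\eta^{3/2})<0 .$$

At $\kappa^2=8$ we have $e_2<e_0,e_1,e_3$. The lowest states of sectors 2 and 3 are $\phi_2$ with zero and one weak spin raised, respectively. The coupling vanishes to first order on these levels, so $\mu_2=\eta^{3/2}+O(\eta^2)>0$.

Together with the signs at small and large $\kappa$, this gives three sign changes. ∎

## V. Conclusion

The ordered sequence of ground state instabilities holds for any number of identical spins at any detuning. For $\omega\le2\omega_0$ it survives arbitrary disorder in the couplings. In more general models no sector is skipped, but sectors can be revisited. The vanishing of the concurrence at large detuning is a few-spin effect.

We do not claim that the constants in $r\le1$ and $N\ge26$ are optimal. The borderline cases $(N,r)=(2,1)$ and $(3,5)$ of Theorem 2(b) are not decided here.

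## Appendix A: Proof of Lemma 1

We compare two copies of the system in the sectors $(M+1,M-1)$ and $(M,M)$, for $M\ge1$. The pairing used below is related to loop representations of quantum spins [10] and to path switching for matchings [11].

**Polynomial representation.** Call each spin or mode a *site*. Represent the two copies by polynomials in variables $x_p$ and $y_p$, one of each per site. Let $\Pi$ delete every monomial containing $x_i^2$ or $y_i^2$ for a spin $i$. The states form the range of $\Pi$, and distinct monomials are orthogonal. On this space, $H^{(2)}=H\otimes1+1\otimes H$ equals $\Pi h$, where

$$
h=\sum_p\epsilon_p(x_p\partial_{x_p}+y_p\partial_{y_p})-\sum_{p,s}A_{ps}(x_s\partial_{x_p}+y_s\partial_{y_p}).
$$

Here $A_{i\alpha}=A_{\alpha i}=\kappa g_{i\alpha}$, and the other entries of $A$ vanish.

Define $\chi_{pq}=x_py_q+y_px_q$ and $\xi_{pq}=x_px_q$. Then

$$h\chi_{pq}=(\epsilon_p+\epsilon_q)\chi_{pq}-\sum_s(A_{ps}\chi_{sq}+A_{qs}\chi_{ps}), \tag{A1}$$

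and the same formula holds for $\xi$. For a spin $i$, modulo monomials deleted by $\Pi$,

$$
\chi_{ip}\chi_{iq}\equiv\tfrac12\chi_{ii}\chi_{pq},\qquad \xi_{ip}\chi_{iq}\equiv\tfrac12\chi_{ii}\xi_{pq}. \tag{A2}
$$

**Diagrams.** A diagram $\Gamma$ is a collection of $M$ unordered pairs of sites $(p_l,q_l)$, called chords, of which the first is marked. Repetitions and loops $(p,p)$ are allowed. We require that each spin carry no chord end, one end, or exactly the two ends of one loop. There are finitely many diagrams. Set

$$
P_\Gamma=\Pi\Big(\xi_{p_1q_1}\prod_{l\ge2}\chi_{p_lq_l}\Big),\qquad Q_\Gamma=\prod_{l\ge1}\chi_{p_lq_l}.
$$

These are states with nonnegative coefficients in the sectors $(M+1,M-1)$ and $(M,M)$. Always $Q_\Gamma\ne0$. If the marked chord is a loop on a spin, then $P_\Gamma=0$ and we call $\Gamma$ *dead*. Otherwise $\Pi$ deletes nothing, $P_\Gamma\neq0$, and $\Gamma$ is *live*. Placing all ends on one mode gives a live diagram.

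Apply $h$ to a live diagram. By (A1) and the Leibniz rule, each off-diagonal term moves one end to a neighboring site. There are three cases.

- If three ends now lie on a spin, $\Pi$ kills both polynomials.
- If ends of two different chords now lie on a spin, (A2) replaces both polynomials by those of one new diagram, with the same factor $1/2$.
- Otherwise the result is already a diagram.

There are therefore common coefficients $W_{\Gamma\Gamma'}\ge0$ such that, for live $\Gamma$,

$$
H^{(2)}P_\Gamma=\epsilon_\Gamma P_\Gamma-\sum_{\Gamma'}W_{\Gamma\Gamma'}P_{\Gamma'},\qquad
H^{(2)}Q_\Gamma=\epsilon_\Gamma Q_\Gamma-\sum_{\Gamma'}W_{\Gamma\Gamma'}Q_{\Gamma'}, \tag{A3}
$$

where $\epsilon_\Gamma=\sum_l(\epsilon_{p_l}+\epsilon_{q_l})$.

**Maximum principle.** Define

$$
V_\Gamma=\langle\psi_M\otimes\psi_M|Q_\Gamma\rangle>0,\qquad
f_\Gamma=\langle\psi_{M+1}\otimes\psi_{M-1}|P_\Gamma\rangle/V_\Gamma .
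$$

The function $f$ is positive on live diagrams and zero on dead ones. Pair the two equations (A3) with the corresponding eigenvectors and eliminate $\epsilon_\Gamma$. For live $\Gamma$ this gives

$$
(\mu_M-\mu_{M-1})f_\Gamma V_\Gamma=\sum_{\Gamma'}W_{\Gamma\Gamma'}V_{\Gamma'}(f_\Gamma-f_{\Gamma'}).
$$

At a maximizer of $f$ the right side is nonnegative, so $\mu_M\ge\mu_{M-1}$. If equality held, every diagram reachable from a maximizer by moves with $W>0$ would also be a maximizer.

However, a dead diagram is always reachable. First move every end lying on a spin to an adjacent mode. Then bring the two marked ends, one after the other, along shortest paths to the same spin. This contradiction proves $\mu_M>\mu_{M-1}$.

**Limits.** At $\kappa=0$, removing a quantum lowers the energy, so $\mu_M>0$. By continuity this persists for small $\kappa$.

As $\kappa\to\infty$, $-E_M/\kappa$ tends to the largest eigenvalue $\Lambda_M$ of the coupling operator in sector $M$. The sequence $\Lambda_M$ is concave by what we have just proved. It is unbounded above, because a trial state involving one spin and one mode gives $\Lambda_M\ge g_{i\alpha}\sqrt M$. It is therefore strictly increasing, and $\mu_M<0$ for large $\kappa$.

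Finally, $E_M\ge M\min_p\epsilon_p-2\kappa\sqrt M\sum g_{i\alpha}\to\infty$. ∎

## Appendix B: Proof of Theorem 1

Primes denote derivatives with respect to $\delta$. Let $n_M=\langle\hat n\rangle$ and $\tau_M=\langle T\rangle$ in $\psi_M$, and abbreviate $\nu=\nu_M$. The Hellmann–Feynman theorem gives $\lambda_M'=\langle\hat k\rangle$, so

$$n_{M+1}-n_M=1-\nu',\qquad \tau_{M+1}-\tau_M=\nu-\delta\nu'. \tag{B1}$$

At a zero of $\mu_M$, Eq. (3) gives

$$
\nu=\frac\omega\kappa,\qquad 2\nu-\delta=\frac{\omega+\omega_0}\kappa,\qquad -\kappa\,\partial_\kappa\mu_M=\omega-(\omega-\omega_0)\nu'. \tag{B2}
$$

We show that the last quantity is positive.

**1. Arbitrary couplings.** We have $[\mathcal L,a]=-B$ and $[\mathcal L,a^\dagger]=B^\dagger$. Using $a\psi_M$ and $a^\dagger\psi_M$ as trial vectors for $\lambda_{M-1}$ and $\lambda_{M+1}$ gives

$$\nu_{M-1}n_M\le\tfrac12\tau_M\le\nu_M(n_M+1), \tag{B3}$$

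where the left member is zero for $M=0$.

The left inequality in sector $M+1$ and the right one in sector $M$ imply

$$\tau_{M+1}-\tau_M\ge2\nu(n_{M+1}-n_M-1).$$

Lemma 1 gives $\nu_{M+1}<\nu<\nu_{M-1}$, so the other two inequalities imply

$$\tau_{M+1}-\tau_M<2\nu(n_{M+1}-n_M+1).$$

By (B1), these say that $-\nu\le(2\nu-\delta)\nu'<3\nu$. At a zero of $\mu_M$, therefore,

$$-\frac{\omega}{\omega+\omega_0}\le\nu'<\frac{3\omega}{\omega+\omega_0}. \tag{B4}$$

For $\omega\le\omega_0$, the lower bound and (B2) give (5). For $\omega_0<\omega\le2\omega_0$, the upper bound gives

$$-\kappa\,\partial_\kappa\mu_M>\frac{2\omega(2\omega_0-\omega)}{\omega+\omega_0}\ge0 .$$

This proves that the slope is negative in case (b).

**2. Monotonicity of the eigenvector.** From now on the spins are identical. For any positive sequence $\beta_k$, define

$$
F_k=\delta k+\frac{t_k\beta_{k+1}+t_{k-1}\beta_{k-1}}{\beta_k},\qquad
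w_k=t_k(u_{k+1}\beta_k-u_k\beta_{k+1}).
$$

Equation (4) gives the Sturm comparison identity

$$w_k-w_{k-1}=u_k\beta_k(\lambda_M-F_k),\qquad w_{-1}=w_K=0 . \tag{B5}$$

Take $\beta=u(\tilde\delta)$ with $\tilde\delta<\delta$. Then $F_k=\lambda_M(\tilde\delta)+(\delta-\tilde\delta)k$ is increasing. So $w$ first rises and then falls, and hence $w_k\ge0$. Consequently,

$$u_k(\delta)/u_k(\tilde\delta)\ \text{ is nondecreasing in }k. \tag{B6}$$

Multiplying a distribution by a positive nondecreasing function and renormalizing cannot lower its mean. Thus $\bar k_M$ is nondecreasing in $\delta$.

**3. Equation (6).** Take matrix elements between $\psi_M$ and $\psi_{M+1}$ of

$$[\mathcal L,a]=-J_-,\qquad [\mathcal L,J_-]=-\delta J_-+(2\hat k-N)a .$$

Denoting these matrix elements by $\langle\cdot\rangle_*$, we obtain

$$\nu\langle a\rangle_*=\langle J_-\rangle_*,\qquad(\nu-\delta)\langle J_-\rangle_*=\langle(N-2\hat k)a\rangle_* .$$

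Eliminating $\langle J_-\rangle_*$ and dividing by $\langle a\rangle_*>0$ gives (6).

Differentiating (6) and using step 2 yields $(2\nu-\delta)\nu'\le\nu$. At a zero of $\mu_M$, the upper bound in (B4) therefore improves to

$$\nu'\le\frac{\omega}{\omega+\omega_0}. \tag{B7}$$

With (B2), this proves (5) for all $\omega>\omega_0$.

**4. The sequence.** In both cases $\mu_M$ has negative slope at each of its zeros, so it has at most one. Lemma 1 shows that it has one.

Since $\mu_{M+1}(\kappa_M)>\mu_M(\kappa_M)=0$, we have $\kappa_{M+1}>\kappa_M$. If the $\kappa_M$ were bounded, then at a larger coupling $E_M$ would decrease for all $M$, contradicting $E_M\to\infty$. The description of the ground state now follows from Lemma 1.

Finally, in case (a), (B7) gives $\partial_\omega\mu_M=1-\nu'>0$ at the crossing. The implicit function theorem then gives $d\kappa_M/d\omega>0$. ∎

## Appendix C: Proof of Theorem 2

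Fix $M\ge1$. Write $z=\langle J_z\rangle=m-j$, $n=M-m>0$ and $\tau=\tau_M>0$.

**1. A variance comparison.** Let $\pi_k>0$ be a distribution with mean $m$ and finite variance, on an integer interval containing $\{0,\dots,K\}$. Form $F$ as in Appendix B with $\beta_k=\sqrt{\pi_k}$. We claim:

- If $F$ is concave on $\{0,\dots,K\}$, then $v\le\operatorname{Var}\pi$. Equality requires $p=\pi$, in which case $F$ is constant.
- If $F$ is convex and $\pi$ has the same support as $p$, then $v\ge\operatorname{Var}\pi$.

Suppose $F$ is concave. The increments in (B5) are negative only on an interval. Since $w$ starts and ends at zero, it is first nonnegative and then nonpositive. Thus $p_k/\pi_k$, extended by zero outside the support of $p$, is unimodal.

If $p\ne\pi$, the set where $p_k>\pi_k$ is then a nonempty interval $[k_1,k_2]$. As in the classical cut criterion [12], equality of the masses and means gives

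$$
v-\operatorname{Var}\pi=\sum_k(k-k_1+\tfrac12)(k-k_2-\tfrac12)(p_k-\pi_k)<0 .
$$

The convex case follows by reversing the signs.

**2. Binomial comparison.** Take $\pi_k\propto\binom Nk\rho^{2k}$, with $\rho^2=m/(N-m)$, so that $\rho^2-1=2z/(j-z)$. Then

$$F_k=\delta k+\rho(N-k)\sqrt{M-k}+\rho^{-1}k\sqrt{M-k+1}.$$

Put $\ell=M-k$, $c_\ell=\sqrt{\ell+1}-\sqrt\ell$ and $d_\ell=c_{\ell-1}-c_\ell>0$. For $1\le k\le K-1$,

$$
\rho(F_{k+1}-2F_k+F_{k-1})=2(\rho^2-1)c_\ell-\rho^2(N-k-1)d_\ell-(k-1)d_{\ell+1}. \tag{C1}
$$

This is negative if $\rho<1$. For $\rho\ge1$, use $d_\ell\ge d_{\ell+1}$ and

$$
\frac{d_{\ell+1}}{c_\ell}=\frac{2}{(\sqrt{\ell+2}+\sqrt\ell)(\sqrt{\ell+2}+\sqrt{\ell+1})}\ge\frac1{2(M+1)} .
$$

It follows that (C1) is negative whenever $\rho^2-1<(N-2)/[4(M+1)]$. By step 1,

$$
z<z_c:=\frac{N(N-2)}{2(8M+N+6)}\quad\Longrightarrow\quad v<\frac{m(N-m)}N\le\frac N4 . \tag{C2}
$$

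When $M=1$, the inequality is strict because $p$ and $\pi$ have different supports. By (7), it suffices for Theorem 2(a) to show that $z<z_c$.

We will also use a limiting form of (C2). As $\delta\to-\infty$, $z\to-j$. Hence, by continuity, $v\le N/4$ at the smallest $\delta$ for which $z$ takes any given value in $[0,z_c]$.

**3. A sum rule and the case $r\le0$.** The identity $\langle[\mathcal L,a^\dagger J_-]\rangle=0$ reads

$$
\tfrac12\delta\tau=\langle J_+J_-\rangle+2\langle\hat nJ_z\rangle
=j(j+1)-3\langle J_z^2\rangle+(2M-N+1)z . \tag{C3}
$$

If $z$ vanishes for some $\delta$, take the smallest such value. There $\langle J_z^2\rangle=v\le j/2$, so (C3) gives $\delta\tau/2\ge j(j-\tfrac12)>0$. Thus $z<0\le z_c$ for all $\delta\le0$, which settles the case $r\le0$.

**4. The case $N\ge26$.** On the plateau, $\nu_M\le\omega/\kappa\le\nu_{M-1}$. By (B3),

$$n\le\frac{\kappa\tau}{2\omega}\le n+1 . \tag{C4}$$

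In particular, $\delta<\omega/\kappa\le\tau/(2n)$. Since $\tau/2=\langle a^\dagger J_-\rangle$, the Cauchy–Schwarz inequality gives

$$\tfrac12\delta\tau<\frac{\tau^2}{4n}\le\langle J_+J_-\rangle .$$

By (C3), every ground state with $M\ge1$ therefore satisfies

$$\langle\hat nJ_z\rangle=nz-v<0 . \tag{C5}$$

Let $z_*=N(N-2)/(14N+12)$, the value of $z_c$ at $M=3N/4$. For $N\ge26$,

$$\frac75<\frac{2N+4}{N+8}\le z_*<\frac N{14}. \tag{C6}$$

The middle inequality is equivalent to $N^2(N-22)\ge96N+48$.

*Suppose $M\le3N/4$.* Put $R=N-M+1$, and compare with the negative binomial distribution

$$\pi_k\propto\binom{\ell+R-1}{\ell}x^\ell,\qquad \ell=M-k\ge0 .$$

Choose $x\in(0,1)$ so that $\ell$ has mean $n$. The variance of $\pi$ is then $n+n^2/R$, and

$$F_k=\delta k+(M-k)\sqrt{(k+1)/x}+(N-k+1)\sqrt{xk}.$$

This is concave for $0\le k\le M$, so $v\le n+n^2/R$. Now (C5) gives $z<1+n/R$. Substituting $n=M-j-z$,

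$$z<\frac{j+1}{N-M+2}\le\frac{2N+4}{N+8}\le z_*\le z_c .$$

*Suppose $M>3N/4$.* Put $s=M-j>N/4$. Then $z_c<z_*<2s/7$. Also

$$sz_c=\frac{N(N-2)s}{2(8s+5N+6)}$$

increases with $s$, so $sz_c>Nz_*/4$.

Assume that a ground state has $z\ge z_c$, and let $\delta_1\le\delta$ be the smallest value at which $z=z_c$. At $\delta_1$, by (C6) and step 2,

$$nz=(s-z_c)z_c>\frac57\cdot\frac{N}{4}z_*>\frac N4\ge v .$$

So the mean of $J_z$ under the weights $(M-k)p_k$ is positive at $\delta_1$. By (B6) it is still positive at $\delta$, contradicting (C5). Hence $z<z_c$ in both cases, and part (a) is proved.

**5. High plateaus.** Fix $N$ and $r$, and let $M\to\infty$. All limits below are uniform over the $M$th plateau.

We have $n=M+O(1)$ and $\tau^2\le4n\langle J_+J_-\rangle=O(M)$. By (C4),

$$\delta=\frac r{1+r}\,\frac\omega\kappa=O(M^{-1/2}).$$

The $(N+1)\times(N+1)$ matrix $\mathcal L/\sqrt M$ therefore tends to $2J_x$, whose top eigenvalue is simple. It follows that $\tau/\sqrt M\to N$ and $\langle J_z^2\rangle\to j/2$. Using (C4) again, $\delta\tau/2\to j^2r/(1+r)$.

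The sum rule (C3) now gives $z=O(1/M)$ and

$$M(\rho^2-1)\to\frac{jr}{1+r}-j+\frac12 .$$

Since $c_\ell\sim1/(2\sqrt M)$ and $d_\ell\sim1/(4M^{3/2})$, Eq. (C1) yields, for every $1\le k\le N-1$,

$$
M^{3/2}(F_{k+1}-2F_k+F_{k-1})\to\frac{jr}{1+r}-j+\frac12-\frac{N-2}4=\frac{\Theta}{4(1+r)} .
$$

For large $M$, $F$ is thus strictly concave if $\Theta<0$ and convex if $\Theta>0$. Step 1 and (7) prove part (b). ∎
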